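\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\vr}{\varrho}
\newcommand{\ep}{\varepsilon}
\newcommand{\vc}[1]{\mathbf{#1}}
\newcommand{\tn}[1]{\mathbb{#1}}
\newcommand{\vu}{\vc{u}}
\newcommand{\vv}{\vc{v}}
\newcommand{\vb}{\vc{b}}
\newcommand{\vx}{\boldsymbol{\xi}}
\newcommand{\vz}{\boldsymbol{\zeta}}
\newcommand{\nh}{\vc{n}_h}
\newcommand{\tah}{\vc{t}_h}
\newcommand{\Ome}{\Omega_\ep}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cE}{\mathcal{E}}
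\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}

\title{Sharp convergence rates and the viscous limit system for compressible flows in thin nozzles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study weak solutions of the 3D isentropic Navier-Stokes system with viscosity of order $\lambda$ and slip boundary conditions, in a nozzle of diameter $\ep$ whose cross sections are either all circular or all non-circular. In the inviscid limit, we improve the known bound $\ep+\lambda$ on the relative energy to the optimal one $\ep^2+\lambda^2$, and we show that this fails for some nozzles having sections of both kinds. For fixed viscosity, the limit is not the 1D system found in the literature. It couples an axial momentum equation to compressible Stokes problems in the cross sections. We solve this system globally in time for large data and prove convergence to it at the optimal rate $\ep^2$. The bulk viscosity may vanish, thanks to a uniform conformal Korn-Poincar\'e inequality.
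\end{abstract}

\section{Introduction}\label{i}

The standard model of an inviscid gas in a nozzle with cross sections of area $A=A(z)$ is the system (see e.g.\ \cite{LW}):
\begin{equation}\label{euler}
\partial_t(\vr_EA)+\partial_z(\vr_Eu_EA)=0,\qquad
\partial_t(\vr_Eu_EA)+\partial_z(\vr_Eu_E^2A)+A\,\partial_zp(\vr_E)=0.
\end{equation}
We ask how accurately it describes, and what replaces it at fixed viscosity in describing, the solutions of the Navier-Stokes system:
\begin{equation}\label{NS}
\partial_t\vr+\Div_x(\vr\vu)=0,\qquad
\partial_t(\vr\vu)+\Div_x(\vr\vu\otimes\vu)+\nabla_xp(\vr)=\lambda\Div_x\tn S(\nabla_x\vu),
\end{equation}
\[
\tn S(\tn M)=\mu(\tn M+\tn M^t)+\ell\,(\operatorname{tr}\tn M)\,\tn I,\qquad
\ell=\eta-\tfrac23\mu,\qquad \mu>0,\ \eta\ge0,
\]
posed in the thin channel:
\[
\Ome=\big\{x=(\ep y,z)\ \big|\ z\in(0,1),\ y\in\omega(z)\big\},\qquad \omega(z)\subset\R^2,\quad A(z)=|\omega(z)|,
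\]
with the slip conditions:
\begin{equation}\label{slip}
\vu\cdot\vc n=0,\qquad[\tn S(\nabla_x\vu)\vc n]\times\vc n=0\qquad\mbox{on }\partial\Ome .
\end{equation}
We write $\nu=2\mu+\ell=\frac43\mu+\eta$ and $a=A'/A$.

Straight channels were treated in \cite{BFN}, see also \cite{BKM,CM}. For variable cross sections the problem was studied by Bella, Feireisl, Lewicka and Novotn\'y \cite{BFLN}, on whose work we build. They bounded the averaged relative energy between solutions of \eqref{NS} and \eqref{euler} by $C(\ep+\lambda)$, for well prepared data. For $\lambda=1$, $\eta>0$ and no-slip conditions at the two ends, they stated a bound $C\ep$ relative to any classical solution of a 1D system with the momentum equation:
\begin{equation}\label{old}
r(\partial_tw+w\partial_zw)+\partial_zp(r)=\nu\,\partial_z^2w+\big(\tfrac\mu3+\eta\big)\partial_z(aw).
\end{equation}
They left open the global solvability of the viscous model, and the conformal Korn-Poincar\'e inequality needed when $\eta=0$. Li \cite{Li} extended their approach, with the same viscous term, to product manifolds.

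\medskip

Our first result is that the exact order of the error in the inviscid limit is $\ep^2+\lambda^2$, provided that either every section is a disc or none is. An example shows that this proviso cannot be dropped.

Our second result concerns $\lambda=1$. It turns out that \eqref{old} has to be corrected (Remark \ref{Rold}), and that in general there is no one-dimensional limit at all. The axial velocity $w=w(t,z)$ does become independent of $y$, but the density $r=r(t,y,z)$ does not. Together with the rescaled horizontal velocity $\vv=\vv(t,y,z)\in\R^2$, they solve:
\begin{align}
&\partial_tr+\Div_y(r\vv)+\partial_z(rw)=0,\label{L1}\\
&\Div_y\tn T_h=0\ \mbox{ in }\omega(z),\qquad \vv\cdot\nh=gw,\quad\tah\cdot\tn T_h\nh=0\ \mbox{ on }\partial\omega(z),\label{L2}\\
&\Big(\int_{\omega(z)}r\Big)(\partial_tw+w\partial_zw)=\partial_z\int_{\omega(z)}T_3-\int_{\partial\omega(z)}g\,\nh\cdot\tn T_h\nh .\label{L3}
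\end{align}
Here $\nh$ and $\tah$ are the unit outer normal and tangent to $\partial\omega(z)$, and $g$ is the normal speed of $z\mapsto\partial\omega(z)$. The stress is the block diagonal matrix:
\begin{equation}\label{T}
\tn T=\diag(\tn T_h,T_3)=\lambda\tn S(\nabla_0\vb)-p(r)\tn I,\qquad
\vb=[\vv,w],\quad\nabla_0\vb=\diag(\nabla_y\vv,\partial_zw).
\end{equation}
For the same class of channels, we prove that \eqref{L1}--\eqref{L3} has global strong solutions for data of any size, and that weak solutions of \eqref{NS} approach them at the optimal rate $\ep^2$ on every bounded time interval. This holds for all $\eta\ge0$, with either slip or no-slip at the ends. The system reduces to a one-dimensional one when the sections are mutually similar, and essentially only then. We do not identify the viscous limit in channels having both circular and non-circular sections.

\medskip

As in \cite{BFLN}, we use the relative energy inequality of \cite{FJN} with a tilted velocity field. The difference is that our tilt exerts no tangential stress on $\partial\omega(z)$, which forces the test density to depend on $y$. The global bounds for the limit system adapt the one-dimensional argument of Kazhikhov and Shelukhin \cite{KS}, the effective viscous flux and material derivative estimates of Hoff \cite{Hoff} and Lions \cite{Lions}, and the logarithmic argument of Beale, Kato and Majda \cite{BKM}. Conformal maps were used for planar compressible flows with slip in \cite{FLL}. The localization in the proof of Korn's inequality follows \cite{FJM,LM,BFLN}.

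Section \ref{p} contains the hypotheses and the main results. In Section \ref{r} we derive a stability estimate from the relative energy inequality. In Section \ref{c} we apply it to both limits and prove optimality. Section \ref{g} deals with the system \eqref{L1}--\eqref{L3}, and Section \ref{K} with Korn's inequalities. These two sections do not rely on Sections \ref{r} and \ref{c}, except for notation.

\section{Preliminaries and statements of main results}\label{p}

We keep the hypotheses of \cite{BFLN} on the pressure:
\begin{equation}\label{press}
p\in C[0,\infty)\cap C^3(0,\infty),\quad p(0)=0,\quad p'>0\mbox{ on }(0,\infty),\quad
\lim_{\vr\to\infty}\frac{p'(\vr)}{\vr^{\gamma-1}}\in(0,\infty),\quad\gamma>\frac32 .
\end{equation}
All channels are smooth. Namely, $\omega(z)=\phi(B_1,z)$, where $B_1$ is the unit disc, $\phi\in C^\infty(\overline B_1\times[0,1];\R^2)$, and each $\phi(\cdot,z)$ is a diffeomorphism of $\overline B_1$ onto its image. We put $\Omega=\Omega_1$. Then $g=(\partial_z\phi\circ\phi^{-1})\cdot\nh$ and:
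\begin{equation}\label{rey}
\frac{\mathrm d}{\mathrm dz}\int_{\omega(z)}f=\int_{\omega(z)}\partial_zf+\int_{\partial\omega(z)}gf,\qquad\mbox{in particular }\ A'=\int_{\partial\omega(z)}g .
\end{equation}
The operators $\nabla$ and $\Div$ without a subscript act in $(y,z)$, and $\tn D_y=\sym\nabla_y$.

If $w=w(z)$, $w(0)=0$ and $\vv\cdot\nh=gw$, then the mean over $\omega(z)$ of the $(3,3)$ entry of the trace-free part of $\nabla_0\vb$ is $\frac23w'-\frac13aw=\frac23\sqrt A\,(w/\sqrt A)'$. Hence, for every $\eta\geq 0$:
\begin{equation}\label{diss}
\int_\Omega\tn S(\nabla_0\vb):\nabla_0\vb\ge c\,\|w\|^2_{W^{1,2}(0,1)} .
\end{equation}

\begin{Definition}
The channel is \emph{regular} if it satisfies one of the conditions:
\begin{itemize}
\item[(N)] no section $\omega(z)$, $z\in[0,1]$, is a disc;
\item[(S)] $\omega(z)=X(z)+R(z)\tn O(z)\,\omega(0)$, with smooth $X\in\R^2$, $R>0$, $\tn O\in SO(2)$.
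\end{itemize}
\end{Definition}

Condition (N) is the generic one, while (S) includes every channel with circular sections.

\begin{Lemma}\label{Lsec}
\begin{itemize}
\item[(i)] In a regular channel there exist $\vc W,\vc V\in C^\infty(\overline\Omega;\R^2)$ and $Q\in C^\infty(\overline\Omega)$ with:
\[
\Div_y\big(2\mu\tn D_y\vc W+\ell\Div_y\vc W\,\tn I\big)=0,\qquad
\Div_y\big(2\mu\tn D_y\vc V-Q\tn I\big)=0,\quad\Div_y\vc V=a,
\]
\[
\vc W\cdot\nh=\vc V\cdot\nh=g,\qquad\tah\cdot\tn D_y\vc W\,\nh=\tah\cdot\tn D_y\vc V\,\nh=0\qquad\mbox{on }\partial\omega(z).
\]
Under {\rm (S)} we may and do take $Q=0$ and $\vc V=\vc W$ with $\tn D_y\vc W=\frac a2\tn I$.
\item[(ii)] Assume {\rm (N)}. For $f\in L^2(\omega(z))$ there is a unique weak solution $\vv=\cK f$ of:
\[
\Div_y\big(2\mu\tn D_y\vv+\ell\Div_y\vv\,\tn I\big)=\nabla_yf,\qquad\vv\cdot\nh=\tah\cdot\tn D_y\vv\,\nh=0\ \mbox{ on }\partial\omega(z).
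\]
Let $\bar f$ be the mean of $f$ over $\omega(z)$, and define $\cL f$ by:
\begin{equation}\label{flux}
\nu\Div_y\cK f=f-\bar f+\cL f .
\end{equation}
Then, with norms taken over $\omega(z)$ and uniformly in $z$:
\begin{gather}
\|\cK f\|_{W^{1,q}}\le C\|f\|_{L^q}\ \ (q=2,4),\quad
\|\cL f\|_{L^\infty}\le C\|f\|_{L^4},\quad
\|\nabla_y\cL f\|_{L^\infty}\le C\|\nabla_yf\|_{L^\infty},\label{KL}\\
\|\nabla_y\cK f\|_{L^\infty}\le C(1+\|f\|_{L^\infty})\log(2+\|\nabla_yf\|_{L^\infty}).\label{log}
\end{gather}
Applied section by section, $\cK$ and $\cL$ are bounded on $W^{1,\infty}(\Omega)$.
\end{itemize}
\end{Lemma}

\begin{proof}
{\bf 1.} Under (S), take for $\vc V=\vc W$ the velocity field of the given family of similarities.

Assume (N). A nonzero infinitesimal rigid motion can be tangent to a closed curve only if that curve is a circle. Korn's inequality and compactness thus give:
\begin{equation}\label{K2d}
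\|\vv\|_{W^{1,2}(\omega(z))}\le C\big(\|\tn D_y\vv\|_{L^2(\omega(z))}+\|\vv\cdot\nh\|_{L^2(\partial\omega(z))}\big).
\end{equation}
This estimate survives small changes of $z$, so $C$ is uniform on any compact interval free of discs. For symmetric $2\times2$ matrices we have $2\mu|\tn M|^2+\ell(\operatorname{tr}\tn M)^2\ge\frac23\mu|\tn M|^2$. Hence the Lam\'e and Stokes problems above are coercive and uniquely solvable, with $\bar Q=0$. The compatibility condition for $\vc V$ is \eqref{rey}. The usual $W^{k,q}$ estimates apply \cite{ADN,SS}. After pulling back to $B_1$, we have invertible operators between fixed Sobolev spaces which depend smoothly on $z$, and so do their inverses. This proves (i) and the bound for $q=2$.

{\bf 2.} Let $\nu\Delta_y\psi=f-\bar f$, $\nabla_y\psi\cdot\nh=0$, $\bar\psi=0$, and put $\tilde\vv=\cK f-\nabla_y\psi$. Then $\cL f=\nu\Div_y\tilde\vv$, and $\tilde\vv$ solves the homogeneous Lam\'e system with $\tilde\vv\cdot\nh=0$. Differentiating $\nabla_y\psi\cdot\nh=0$ with respect to the arclength $s$, we find:
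\[
\tah\cdot\tn D_y\tilde\vv\,\nh=-\tah\cdot\nabla_y^2\psi\,\nh=\nabla_y\psi\cdot\partial_s\nh .
\]
Only first derivatives of $\psi$ appear on the right. Therefore:
\[
\|\tilde\vv\|_{W^{2+k,4}}\le C\|\psi\|_{W^{2+k,4}}\le C\|f-\bar f\|_{W^{k,4}},\qquad k=0,1.
\]
Since $W^{1,4}\subset L^\infty$, this gives \eqref{KL}. As in Step 1, the pulled back operators $\cK,\cL:L^4\to W^{1,4}$ are smooth in $z$, which yields the bounds in $W^{1,\infty}(\Omega)$.

It remains to bound $\nabla_y^2\psi$ by the right hand side of \eqref{log}. The Riemann maps $B_1\to\omega(z)$ sending $0$ to $\phi(0,z)$, and their inverses, are bounded in $C^3$ by the Kellogg-Warschawski theorem. Compose $\psi$ with such a map and extend it evenly by inversion in $\partial B_1$. The result solves Poisson's equation in the disc of radius $2$, with a Lipschitz right hand side. Now split the singular integral for the second derivatives of the Newtonian potential at the radius $(2+\|\nabla_yf\|_{L^\infty})^{-1}$.
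\end{proof}

Both $\cK$ and $\cL$ vanish on functions independent of $y$. We define them to be zero on such functions also under (S).

\subsection{Dissipative weak solutions}

Let $H(\vr)=\vr\int_1^\vr p(s)s^{-2}\dd s$.

\begin{Definition}
A \emph{dissipative solution} of \eqref{NS}, \eqref{slip} is a pair with $0\le\vr\in C_{\rm weak}([0,T];L^\gamma)$, $\vr\vu\in C_{\rm weak}([0,T];L^{2\gamma/(\gamma+1)})$, $\vu\in L^2(0,T;W^{1,2})$ and $\vu\cdot\vc n=0$, such that:
\begin{itemize}
\item equations \eqref{NS} hold weakly, with test functions smooth on $[0,T]\times\overline\Omega_\ep$ and, in the momentum equation, tangent to $\partial\Ome$;
\item the initial energy is finite, and for a.e.\ $\tau\in(0,T)$:
\[
\Big[\int_{\Ome}\Big(\frac12\vr|\vu|^2+H(\vr)\Big)\Big]_{t=0}^{t=\tau}+\lambda\int_0^\tau\!\!\int_{\Ome}\tn S(\nabla_x\vu):\nabla_x\vu\le0;
\]
\item if $\gamma<2$, then for every smooth $\varphi$ and every smooth $\beta$ that is affine near infinity:
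\begin{equation}\label{ren}
\Big[\int_{\Ome}\beta(\vr)\varphi\Big]_{t=0}^{t=\tau}=\int_0^\tau\!\!\int_{\Ome}\Big(\beta(\vr)(\partial_t\varphi+\vu\cdot\nabla_x\varphi)-\big(\vr\beta'(\vr)-\beta(\vr)\big)\varphi\Div_x\vu\Big).
\end{equation}
\end{itemize}
In the variant with \emph{no-slip ends}, $\vu$ vanishes for $z\in\{0,1\}$, and the vector test functions vanish near the ends.
\end{Definition}

This is the class used in \cite{BFLN}, supplemented by the usual renormalization \eqref{ren}, which the solutions constructed by the method of \cite{Lions,FNP} satisfy. We need \eqref{ren} only for test densities depending on $y$. It is not used in parts (i) and (iv) of Theorem \ref{Tinv}, nor under (S) with one-dimensional data.

\subsection{Main results}

Given a target density $r$ and axial velocity $w$, we measure the error as in \cite{BFLN}:
\[
\cE(\tau)=\frac1{|\Ome|}\int_{\Ome}\Big(\frac12\vr\,\big|\vu-[0,0,w]\big|^2+H(\vr|r)\Big)(\tau,\cdot)\dd x,\qquad
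\cE^*=\cE(0)+\operatorname*{ess\,sup}_{(0,T)}\cE .
\]
Here $F(\vr|r)=F(\vr)-F(r)-F'(r)(\vr-r)$, and $r$ is evaluated at $(\tau,y,z)$ for $x=(\ep y,z)$. Throughout, $\ep,\lambda\in(0,1]$. The constants $C,c>0$ may depend on $T,p,\mu,\eta,\Omega$ and on the target solution, but not on $\ep$, $\lambda$ or $[\vr,\vu]$.

\subsubsection{Inviscid limit}

\begin{Theorem}\label{Tinv}
Let $[\vr_E,u_E]\in C^1([0,T]\times[0,1])$ solve \eqref{euler}, with $\vr_E>0$ and $u_E=0$ for $z\in\{0,1\}$. Let $[\vr,\vu]$ be a dissipative solution, with slip or no-slip ends, and let $\cE$ be its error relative to $[\vr_E,u_E]$.
\begin{itemize}
\item[(i)] In every channel, $\cE^*\le C\big(\ep^2+\lambda+\cE(0)\big)$.
\item[(ii)] If the channel is regular and $\partial_z^2u_E$ is bounded, then:
\[
\cE^*\le C\big(\ep^2+\lambda^2+\cE(0)\big).
\]
\item[(iii)] If in addition $gu_E\not\equiv0$, then $\cE^*\ge c\,(\ep^2+\lambda^2)$ for all small $\ep$ and $\lambda$, whatever the initial data of $[\vr,\vu]$.
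\item[(iv)] There is a smooth channel in which $\cE^*/\ep^2\to\infty$ along every family of solutions with $\lambda=\ep\to0$, as soon as $u_E(\cdot,\frac12)\not\equiv0$. Thus the estimate in {\rm (ii)} does not hold in all channels.
\end{itemize}
\end{Theorem}

Part (i) is only a more careful reading of the proof of \cite[Theorem 2.4]{BFLN}. The condition $gu_E\not\equiv0$ says that the gas moves somewhere along a wall that is not parallel to the axis.

\subsubsection{Positive viscosity limit}

Let $\lambda=1$. We consider initial data:
\begin{equation}\label{data}
r_0\in W^{1,\infty}(\Omega),\quad\inf r_0>0,\qquad w_0\in W^{2,2}\cap W_0^{1,2}(0,1),
\end{equation}
and assume either (N), or (S) together with $r_0=r_0(z)$. In the second case $r$ is sought among functions of $(t,z)$. By Lemma \ref{Lsec}, problem \eqref{L2} is solved by:
\begin{equation}\label{v}
\vv=w\vc W+\cK p(r).
\end{equation}
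This is its only solution under (N). For discs, \eqref{v} fixes an otherwise free rotation.

\begin{Theorem}\label{Tglob}
Under these assumptions, system \eqref{L1}--\eqref{L3}, \eqref{v} has a unique solution with data $[r_0,w_0]$ such that, for every $T<\infty$:
\begin{equation}\label{class}
\begin{gathered}
r,\ r^{-1}\in W^{1,\infty}((0,T)\times\Omega),\qquad
w\in L^\infty(0,T;W^{2,2}\cap W^{1,2}_0)\cap L^2(0,T;W^{2,\infty}),\\
\partial_tw\in L^\infty(0,T;L^2)\cap L^2(0,T;W^{1,2}).
\end{gathered}
\end{equation}
\end{Theorem}

\begin{Theorem}\label{Tvisc}
Let $\eta\ge0$ and $T<\infty$, and let $[r,w]$ be as in Theorem \ref{Tglob}. Then the error of every dissipative solution with $\lambda=1$ satisfies:
\[
\cE^*\le C\big(\ep^2+\cE(0)\big).
\]
The same holds with no-slip ends, if $r_0$ is constant on $\omega(0)$ and on $\omega(1)$. If $gw\not\equiv0$, then also $\cE^*\ge c\,\ep^2$.
\end{Theorem}

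\begin{Theorem}\label{T1d}
Let $r_0=r_0(z)$.
\begin{itemize}
\item[(i)] Under {\rm (S)}, the limit system consists of $\partial_t(rA)+\partial_z(rwA)=0$ and:
\begin{equation}\label{new}
r(\partial_tw+w\partial_zw)+\partial_zp(r)=\nu\,\partial_z\Big(\frac{\partial_z(Aw)}{A}\Big)-4\mu\,\frac{(\sqrt A)''}{\sqrt A}\,w .
\end{equation}
\item[(ii)] Under {\rm (N)}, suppose that $w_0$ has no zero on an interval over which the sections are not all similar. Then there is no $T>0$ such that $r$ is independent of $y$ on $(0,T)\times\Omega$.
\end{itemize}
\end{Theorem}

\begin{Remark}\label{Rold}
These results contradict \cite[Theorem 2.5]{BFLN}, which asserts convergence to \eqref{old} in every channel. In case (ii) the limit density is not a function of $(t,z)$. In case (i) the right hand sides of \eqref{new} and \eqref{old} differ by $\mu(A'\partial_zw-A''w)/A$, so the two statements are incompatible whenever $A'w_0'\not\equiv A''w_0$.

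The discrepancy arises in \cite[Section 3.2.2]{BFLN}, where $\int\tn S(\nabla_x\vc U_\ep):\nabla_x(\vc U_\ep-\vu)$ is integrated by parts without a boundary term. The field $\vc U_\ep$ used there does not satisfy the second condition in \eqref{slip}, and the boundary term is not negligible. As an independent check, radial flows in a cone satisfy \eqref{slip} exactly on the lateral wall, and their viscous force is $\nu\nabla_x\Div_x\vu$. This agrees with \eqref{new}, as $\sqrt A$ is then affine, but not with \eqref{old}. The inviscid theorem of \cite{BFLN} is not affected.
\end{Remark}

\section{The relative energy inequality}\label{r}

From now on we regard $\vr$ and $\vu=[\vu_h,u_3]$ as functions of $(y,z)\in\Omega$, without rescaling the components of $\vu$. Then $\nabla_x$ becomes $\nabla_\ep=(\ep^{-1}\nabla_y,\partial_z)$, and $\vu(t,\cdot)$ belongs to:
\[
\mathcal A_\ep=\big\{\vx\in W^{1,2}(\Omega;\R^3)\ \big|\ \vx_h\cdot\nh=\ep g\xi_3\mbox{ on the lateral boundary},\ \ \xi_3=0\mbox{ for }z\in\{0,1\}\big\}.
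\]
Let $\|\cdot\|$ be the norm of $L^2(\Omega)$, and set:
\[
\tn D^0_\ep\vx=\sym\nabla_\ep\vx-\tfrac13\Div_\ep\vx\,\tn I,\qquad\cN(\vx)=\|\tn D^0_\ep\vx\|+\|\vx\| .
\]
We prove in Section \ref{K} that, for $\vx\in\mathcal A_\ep$:
\begin{align}
\|\sym\nabla_\ep\vx\|+\|\nabla_\ep\xi_3\|+\|\vx\|_{W^{1,2}(\Omega)}&\le C\cN(\vx),\label{K1}\\
\cN(\vx)&\le C(m_0)\big(\|\tn D_\ep^0\vx\|+\|\vx\|_{L^2(\mathcal G)}\big)\quad\mbox{if }\mathcal G\subset\Omega,\ |\mathcal G|\ge m_0>0,\label{K2}\\
\|\vx_h\|+\|\nabla_y\vx_h\|&\le C\ep\,\cN(\vx)\quad\mbox{under (N)}.\label{K3}
\end{align}

\subsection{The test functions}

We use a density $r(t,y,z)$ and a velocity $\vc U=[\ep\vv,w]\in\mathcal A_\ep$ with $w=w(t,z)$. In the case of no-slip ends, $\vc U$ is required to vanish there. We write:
\[
\vb=[\vv,w],\qquad d=\Div\vb=\Div_\ep\vc U,\qquad\dot f=\partial_tf+\vb\cdot\nabla f=\partial_tf+\vc U\cdot\nabla_\ep f .
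\]
With $\tn T$ as in \eqref{T}, the residuals in the two equations are:
\[
e=\partial_tr+\Div(r\vb),\qquad\cM(\vx)=\int_\Omega\big(r\dot w\,\xi_3+\tn T:\nabla_\ep\vx\big).
\]
When \eqref{L2} holds, the second residual does not involve $\vx_h$.

\begin{Lemma}\label{Lres}
If \eqref{L2} holds and $T_3\in W^{1,2}(\Omega)$, then for every $\vx\in\mathcal A_\ep$:
\[
\cM(\vx)=\int_0^1\Big(\int_{\omega(z)}(r\dot w-\partial_zT_3)\,\xi_3+\int_{\partial\omega(z)}g\,(\nh\cdot\tn T_h\nh-T_3)\,\xi_3\Big)\dd z .
\]
\end{Lemma}

\begin{proof}
By \eqref{L2} we have:
\[
\ep^{-1}\int_{\omega(z)}\tn T_h:\nabla_y\vx_h=\ep^{-1}\int_{\partial\omega(z)}(\nh\cdot\tn T_h\nh)\,\vx_h\cdot\nh=\int_{\partial\omega(z)}g\,(\nh\cdot\tn T_h\nh)\,\xi_3 .
\]
For the term $T_3\partial_z\xi_3$, apply \eqref{rey} to $T_3\xi_3$ and integrate over $(0,1)$.
\end{proof}

\subsection{Estimates of the error terms}

For a dissipative solution, put $E(t)=\int_\Omega\big(\frac12\vr|\vu-\vc U|^2+H(\vr|r)\big)$.

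\begin{Proposition}\label{Pstab}
Let $L\ge1$, $0\le\kappa\le\lambda$ and $\ep\le\delta\le1$. Assume that:
\begin{itemize}
\item[(a)] $L^{-1}\le r\le L$ and $\|\vb\|_{L^\infty(0,T;W^{1,\infty})}+\|\partial_t\vb\|_{L^2(0,T;L^\infty)}\le L$;
\item[(b)] $H'(r)=\Theta(t,z)+\lambda\theta(t,y,z)$, where $\Theta$ and $\theta$ have norms at most $L$ in $W^{1,\infty}((0,T)\times\Omega)$, $\theta\ge0$, and $\theta=0$ unless {\rm (N)} holds;
\item[(c)] $|e|\le L\kappa$ and $\|\dot w+\partial_z\Theta\|_{L^2(0,T;L^\infty)}\le L\lambda$;
\item[(d)] $|\cM(\vx)|\le L\big(\kappa\|\xi_3\|_{L^1}+\lambda\delta\,\cN(\vx)\big)$ for all $\vx\in\mathcal A_\ep$ and a.e.\ $t$.
\end{itemize}
There are $C,E_*>0$, depending only on $L,T,p,\mu,\eta,\Omega$, such that $E(0)\le E_*$ implies:
\begin{equation}\label{stab}
\operatorname*{ess\,sup}_{(0,T)}E+\lambda\int_0^T\cN(\vu-\vc U)^2\dd t\le C\big(E(0)+\ep^2+\kappa^2+\lambda\delta^2\big).
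\end{equation}
\end{Proposition}

\begin{proof}
{\bf 1.} Write $\vx=\vu-\vc U$ and $\cN=\cN(\vx)$. The relative energy inequality \cite{FJN} states that, for a.e.\ $\tau$:
\begin{equation}\label{REI}
E(\tau)+\lambda\int_0^\tau\!\!\int_\Omega\tn S(\nabla_\ep\vx):\nabla_\ep\vx\le E(0)+\int_0^\tau\mathcal R\dd t,
\end{equation}
\[
\begin{split}
\mathcal R=\int_\Omega\Big(&-\vr(\partial_t\vc U+\vu\cdot\nabla_\ep\vc U)\cdot\vx-\lambda\tn S(\nabla_\ep\vc U):\nabla_\ep\vx\\
&+(r-\vr)\partial_tH'(r)+(r\vc U-\vr\vu)\cdot\nabla_\ep H'(r)-d\,(p(\vr)-p(r))\Big).
\end{split}
\]
It extends from smooth test functions to ours by approximation: pull $\vb$ back to $B_1\times(0,1)$, reflect and mollify.

We use $(H'(r))^{\textstyle\cdot}=H''(r)e-p'(r)d$ and $\int r\,\vx\cdot\nabla_\ep H'(r)=-\int p(r)\Div_\ep\vx$ to write $\mathcal R=\mathcal R_1+\mathcal R_2$, where:
\[
\begin{split}
\mathcal R_1=&-\cM(\vx)-\int_\Omega\Big((\vr-r)(\dot w+\partial_z\Theta)\xi_3+\ep\vr\,\dot\vv\cdot\vx_h+\vr\,(\vx\cdot\nabla_\ep\vc U)\cdot\vx\Big)\\
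&-\int_\Omega\Big(\lambda\tn S(\nabla_\ep\vc U-\nabla_0\vb):\nabla_\ep\vx+d\,p(\vr|r)+(\vr-r)H''(r)e\Big),\\
\mathcal R_2=&-\lambda\int_\Omega(\vr-r)\,\vx\cdot\nabla_\ep\theta .
\end{split}
\]

{\bf 2.} By \eqref{press}, we have up to positive constants:
\begin{equation}\label{coerc}
H(\vr|r)\asymp|\vr-r|^2\ \mbox{ if }\vr\in[\tfrac1{2L},2L],\qquad H(\vr|r)\asymp1+\vr^\gamma\ \mbox{ otherwise}.
\end{equation}
Thus $|p(\vr|r)|\le CH(\vr|r)$, and the set $\{\vr<\frac1{2L}\}$ has measure at most $CE$. Using also $\vr|\vx|\le\vr+\vr|\vx|^2$ on $\{\vr>2L\}$, we obtain:
\begin{equation}\label{three}
\begin{gathered}
\|\vr-r\|_{L^1}\le C(E^{1/2}+E),\qquad\|\vx\|_{L^1}\le CE^{1/2}(1+\cN),\\
\|(\vr-r)\vx\|_{L^1}\le C(E+E^{1/2}\cN).
\end{gathered}
\end{equation}
If $E_*$ is small, the conserved mass $\int_\Omega\vr$ is bounded above and away from zero, and $\int_\Omega\vr^\gamma\le C$ by the energy inequality. H\"older's inequality then gives $|\{\vr\ge c\}|\ge c$ for a.e.\ $t$. So, by \eqref{K2}:
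\begin{equation}\label{low}
\int_\Omega\tn S(\nabla_\ep\vx):\nabla_\ep\vx\ge2\mu\|\tn D_\ep^0\vx\|^2\ge c\,\cN^2-CE .
\end{equation}
Note that $|\nabla_\ep\vc U|\le C$, that $|\nabla_\ep\vc U-\nabla_0\vb|\le C\ep$, and that $\tn S$ is symmetric. Hence (a), (c), (d), \eqref{three} and \eqref{K1} yield:
\begin{equation}\label{R1}
|\mathcal R_1|\le m(t)\Big(E+(\ep+\kappa)E^{1/2}+\lambda(\delta+E^{1/2})\cN\Big),\qquad m\ge1,\quad\|m\|_{L^2(0,T)}\le C .
\end{equation}

{\bf 3.} The term $\mathcal R_2$ contains $\ep^{-1}\vx_h$, which is controlled by \eqref{K3}. For $\gamma<2$, however, $E$ does not control $\vr-r$ in $L^2$, and we correct the functional. If $\gamma<2$, let $\beta\ge0$ be smooth, with $\beta=0$ on $[0,2L]$ and $\beta'=1$ on $[3L,\infty)$. If $\gamma\ge2$, let $\beta=0$. In both cases \eqref{coerc} gives:
\[
\beta(\vr)+|\vr\beta'(\vr)-\beta(\vr)|+|\vr\beta'(\vr)-\beta(\vr)|^2+|\vr-\beta(\vr)-r|^2\le CH(\vr|r).
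\]
Set $I=\lambda\int_\Omega\theta\beta(\vr)$, so that $0\le I\le CE$. By \eqref{ren}:
\[
\mathcal R_2+\frac{\mathrm dI}{\mathrm dt}=\lambda\int_\Omega\Big(\beta(\vr)\dot\theta-\big(\vr-\beta(\vr)-r\big)\,\vx\cdot\nabla_\ep\theta-\theta\big(\vr\beta'(\vr)-\beta(\vr)\big)(d+\Div_\ep\vx)\Big).
\]
In view of \eqref{K1} and \eqref{K3}, this is at most $C\lambda(E+E^{1/2}\cN)$.

{\bf 4.} We add $I(\tau)-I(0)$ to \eqref{REI}, and use \eqref{low}, \eqref{R1} and Young's inequality:
\[
E(\tau)+c\lambda\int_0^\tau\cN^2\dd t\le CE(0)+C\int_0^\tau m^2\big(E+\ep^2+\kappa^2+\lambda\delta^2\big)\dd t .
\]
Gronwall's lemma gives \eqref{stab}.
\end{proof}

\section{Convergence}\label{c}

In each application below, the test density differs from the target density by at most $C\kappa$, and $|\vc U-[0,0,w]|\le C\ep$. By \eqref{coerc}, each of $E$ and $\cE$ is therefore bounded by a multiple of the other plus $C(\ep^2+\kappa^2)$. Moreover, the energy inequality gives $\cE^*\le C(1+\cE(0))$. In proving the upper bounds we may thus assume that $\cE(0)$, $\ep$ and $\kappa$ are small, and it only remains to check (a)--(d).

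\subsection{Convergence to the Euler system - the proof of Theorem \ref{Tinv} (i), (ii)}\label{CE}

By \eqref{euler} we have $\dot u_E+\partial_zH'(\vr_E)=0$.

For (i), we use the field of \cite[Lemma 2.1]{BFLN}, namely $\vc V_0=\nabla_y\Phi$ with $\Delta_y\Phi=a$ and $\nabla_y\Phi\cdot\nh=g$. Take $r=\vr_E$ and $\vb=u_E[\vc V_0,1]$. Then $e=0$ and $\cM(\vx)=\lambda\int_\Omega\tn S(\nabla_0\vb):\nabla_\ep\vx$. Proposition \ref{Pstab} applies with $\theta=0$, $\kappa=0$ and $\delta=1$.

For (ii), take $\vc V$ and $Q$ from Lemma \ref{Lsec}, let $\kappa=\lambda$ and $\delta=\ep$, and define:
\[
\vb=u_E[\vc V,1],\qquad r=p^{-1}\big(p(\vr_E)+\lambda u_EQ\big).
\]
Both $r-\vr_E$ and $H'(r)-H'(\vr_E)$ are $O(\lambda)$ in $C^1$. Since $\partial_t\vr_E+\Div(\vr_E\vb)=0$, we get $|e|\le C\lambda$. Hence (a)--(c) hold with $\Theta=H'(\vr_E)-C_0\lambda$, where $C_0$ is chosen so that $\theta\ge0$, and $C_0=0$ under (S).

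The function $d=\partial_zu_E+au_E$ is independent of $y$, and:
\[
\tn T_h=\lambda u_E(2\mu\tn D_y\vc V-Q\tn I)+(\lambda\ell d-p(\vr_E))\tn I,\qquad
T_3=\lambda(2\mu\partial_zu_E+\ell d-u_EQ)-p(\vr_E).
\]
Thus \eqref{L2} is satisfied. Further, $\nh\cdot\tn T_h\nh-T_3=O(\lambda)$ and:
\[
r\dot w-\partial_zT_3=(r-\vr_E)\dot u_E-\lambda\partial_z(2\mu\partial_zu_E+\ell d-u_EQ)=O(\lambda).
\]
Lemma \ref{Lres}, the trace inequality in the sections and \eqref{K1} now give (d):
\[
|\cM(\vx)|\le C\lambda\big(\|\xi_3\|_{L^1}+\|\nabla_y\xi_3\|_{L^1}\big)\le C\lambda\big(\|\xi_3\|_{L^1}+\ep\,\cN(\vx)\big).\tag*{\qed}
\]

\subsection{Convergence to the viscous system - the upper bound in Theorem \ref{Tvisc}}

Take $r,\vv,w$ from Theorem \ref{Tglob}, and let $\kappa=0$ and $\delta=\ep$. If $r=r(t,z)$, set $\theta=0$; otherwise let $\Theta$ be the constant $\min H'(r)$. Conditions (a)--(c) follow from \eqref{class}, \eqref{v} and Lemma \ref{Lsec}.

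The two coefficients of $\xi_3$ in Lemma \ref{Lres} are bounded in $L^2$, uniformly in $t$. By \eqref{rey} and \eqref{L3}:
\[
\int_{\omega(z)}(r\dot w-\partial_zT_3)+\int_{\partial\omega(z)}g\,(\nh\cdot\tn T_h\nh-T_3)=0 .
\]
We may therefore subtract from $\xi_3$ its mean over $\omega(z)$. The Poincar\'e and trace inequalities, followed by \eqref{K1}, give $|\cM(\vx)|\le C\|\nabla_y\xi_3\|\le C\ep\,\cN(\vx)$. This is (d).

Finally, if $r_0$ is constant on each end section, then so is $r(t,\cdot)$, as shown at the end of Section \ref{g}. Then $\vc U=0$ there by \eqref{v}, which covers no-slip ends. \qed

\subsection{Optimality of the rates}

{\bf 1.} We show that $gw\not\equiv0$ implies $\cE^*\ge c\,\ep^2$, where $[r,w]$ is the target in either theorem. Otherwise $\cE^*/\ep^2\to0$ along a sequence of solutions. Then $\vr\to r$, $\vr u_3\to rw$ and $\ep^{-1}\vr\vu_h\to0$ in $L^1$, and the continuity equation gives in the limit:
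\[
\int_0^T\!\!\int_\Omega r(\partial_t\varphi+w\partial_z\varphi)=0\qquad\forall\varphi\in C_c^\infty((0,T)\times\overline\Omega).
\]
Test functions supported in the interior show that $\partial_tr+\partial_z(rw)=0$. By \eqref{rey}, the remaining ones show that $grw=0$ on the lateral boundary, a contradiction. This completes the proof of Theorem \ref{Tvisc}.

{\bf 2.} Suppose that Theorem \ref{Tinv} (iii) fails, so that $\cE^*=o(\ep^2+\lambda^2)$ along a sequence with $\ep,\lambda\to0$. By Step 1, $\ep=o(\lambda)$ and $\cE^*=o(\lambda^2)$. Let $\vb$ and $\vc U$ be as in the proof of (ii). Then \eqref{stab} and \eqref{K1} imply that $\tn S(\nabla_\ep\vu)\to\tn S(\nabla_0\vb)$ in $L^2$.

Test the momentum equation with $\chi(t)\vc U$, where $\chi\in C_c^\infty(0,T)$. Both $\partial_t\vc U$ and $\nabla_\ep\vc U$ are bounded. The quantities $\vr\vu$, $\vr\vu\otimes\vu$ and $p(\vr)$ differ from their values at $\vr_E$, $[0,0,u_E]$ by $O(\sqrt{\cE^*})=o(\lambda)$ in $L^1$. At those values, the inertial and pressure terms add up to zero by \eqref{euler}. Dividing by $\lambda$, we get:
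\[
\int_0^T\chi\int_\Omega\tn S(\nabla_0\vb):\nabla_0\vb=0 .
\]
By \eqref{diss}, $u_E\equiv0$, which is again a contradiction. \qed

\subsection{A twisted channel - the proof of Theorem \ref{Tinv} (iv)}

Let $\tn O(s)$ be the rotation by the angle $s$, and let $\chi\in C_c^\infty(1,4)$ equal $1$ on $[2,3]$. Define:
\[
\phi(y,z)=\exp(\tn B(z))\,y,\qquad
\tn B(z)=\sum_{k\ge2}2^{-k^2}\chi\big(4^k(z-\tfrac12)\big)\,\tn O(4^kz)\diag(1,-1)\,\tn O(-4^kz).
\]
This channel is smooth, and $A\equiv\pi$. Over $I_k=\frac12+4^{-k}[2,3]$, the section is a fixed non-circular ellipse turning at the rate $4^k$. So $g=4^ky^\perp\cdot\nh$ there, where $y^\perp=(-y_2,y_1)$.

Suppose that $\cE^*\le C_1\ep^2$ along a sequence with $\lambda=\ep\to0$, and put $\vv^\ep=\vu_h/\ep$. Then:
\begin{equation}\label{kin}
\int_0^T\!\!\int_\Omega\vr|\vv^\ep|^2\le2C_1T|\Omega| .
\end{equation}
Estimate \eqref{stab}, with the test functions used for (i), gives $\int_0^T\cN(\vu)^2\dd t\le C$. Hence $u_3\rightharpoonup u_E$ in $L^2(0,T;W^{1,2}(\Omega))$.

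Fix $k$, and let $\mathcal Q_k=(0,T)\times(\Omega\cap\{z\in I_k\})$. By the local form of \eqref{K3} in Theorem \ref{TK}, a subsequence satisfies $\vv^\ep\rightharpoonup\vv$ and $\nabla_y\vv^\ep\rightharpoonup\nabla_y\vv$ in $L^2(\mathcal Q_k)$, with $\vv\cdot\nh=gu_E$. Since $\sqrt\vr\to\sqrt{\vr_E}$ in $L^2$, the bound \eqref{kin} gives $\sqrt\vr\,\vv^\ep\rightharpoonup\sqrt{\vr_E}\,\vv$ in $L^2$, and then $\vr\vv^\ep\rightharpoonup\vr_E\vv$ in $L^1$. The continuity equation and \eqref{euler} now yield $\Div_y\vv=0$.

Test the momentum equation with $[\ep\boldsymbol\psi,0]$. Here $\boldsymbol\psi$ is smooth and compactly supported in $(t,z)\in(0,T)\times\operatorname{int}I_k$, with $\Div_y\boldsymbol\psi=0$ and $\boldsymbol\psi\cdot\nh=0$. The pressure term vanishes, and the inertial terms are $O(\ep^2)$ by \eqref{kin}. The viscous term is $2\mu\ep\int\tn D_y\vv^\ep:\tn D_y\boldsymbol\psi+O(\ep^2)$. Therefore:
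\[
\int_{\mathcal Q_k}\tn D_y\vv:\tn D_y\boldsymbol\psi=0 .
\]
By density we may take $\boldsymbol\psi=\vv-4^ku_Ey^\perp$, and \eqref{K2d} gives $\vv=4^ku_Ey^\perp$. So, for large $k$:
\[
2C_1T|\Omega|\ge\int_{\mathcal Q_k}\vr_E|\vv|^2\ge c\,16^k|I_k|=c\,4^k,
\]
with $c$ independent of $k$. This is impossible. \qed

\section{The viscous limit system}\label{g}

\subsection{The axial equation and the proof of Theorem \ref{T1d}}

Introduce the following functions of $(t,z)$:
\[
M=\int_{\omega(z)}r,\qquad P=\int_{\omega(z)}p(r),\qquad J=\int_{\omega(z)}p(r)\Div_y\vc W,\qquad G=\nu A\,\partial_zw-P .
\]
Let $\mathfrak a(\vv,\vv')=\int_{\omega(z)}(2\mu\tn D_y\vv:\tn D_y\vv'+\ell\Div_y\vv\Div_y\vv')$. The equations for $\vc W$ give $\mathfrak a(\cK p(r),\vc W)=0$. Hence, by \eqref{L2} and \eqref{v}:
\[
\int_{\partial\omega(z)}g\,\nh\cdot\tn T_h\nh=\int_{\omega(z)}\tn T_h:\nabla_y\vc W=\mathfrak a(\vc W,\vc W)\,w+\ell A'\partial_zw-J,\qquad
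\int_{\omega(z)}T_3=G+\ell A'w .
\]
Thus \eqref{L3} is equivalent to:
\begin{equation}\label{ax}
M\dot w=\partial_zG+f,\qquad f=k(z)w+J,\qquad k=\ell A''-\mathfrak a(\vc W,\vc W),
\end{equation}
while \eqref{L1} implies $\partial_tM+\partial_z(Mw)=0$.

\begin{proof}[Proof of Theorem \ref{T1d}]
{\bf 1.} In case (i) we have $M=Ar$, $\partial_zP-J=A\,\partial_zp(r)$ and $\mathfrak a(\vc W,\vc W)=(\mu+\ell)a^2A$. After division by $A$, the viscous terms in \eqref{ax} are:
\[
\nu(\partial_z^2w+a\,\partial_zw)+(\ell a'-\mu a^2)w=\nu\,\partial_z(\partial_zw+aw)-\mu(2a'+a^2)w .
\]
Since $2a'+a^2=4(\sqrt A)''/\sqrt A$, this is \eqref{new}.

{\bf 2.} In case (ii), suppose that $r=r(t,z)$ for $t<T$. Then $\vv=w\vc W$, and \eqref{L1} shows that $w\Div_y\vc W$ is independent of $y$. Letting $t\to0$, we get $\Div_y\vc W=a$ over the given interval. The symmetric trace-free matrix $\tn F=\tn D_y\vc W-\frac a2\tn I$ then satisfies $\Div_y\tn F=0$ and $\tah\cdot\tn F\nh=0$.

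Identify $\R^2$ with $\mathbb C$. These two conditions say that $F=\tn F_{11}-i\tn F_{12}$ is holomorphic, and that $F\nh^2$ is real on $\partial\omega(z)$. If $\Psi:B_1\to\omega(z)$ is a Riemann map, then $\nh=\zeta\Psi'(\zeta)/|\Psi'(\zeta)|$ for $|\zeta|=1$. So the holomorphic function $\zeta^2\Psi'(\zeta)^2F(\Psi(\zeta))$ is real on $\partial B_1$ and vanishes at $0$. Hence $F=0$, and $\vc W(\cdot,z)$ is an infinitesimal similarity. Since the flow of $\vc W$ carries the sections onto one another, they are all similar over the interval, contrary to the assumption.
\end{proof}

\subsection{Local solutions}

In this subsection $C_0$ denotes constants depending on the data only through their norms in \eqref{data} and $\inf r_0$. Let $\mathcal X$ be the set of pairs $[\hat r,\hat w]$ on $(0,T)$ such that:
\[
\tfrac12\inf r_0\le\hat r\le2\sup r_0,\qquad\|\nabla\hat r\|_{L^\infty}\le\|\nabla r_0\|_{L^\infty}+1,\qquad\hat w(0)=w_0,
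\]
and the norms of $\hat w$ in \eqref{class} are at most $N$. Put $\hat\vb=[\hat w\vc W+\cK p(\hat r),\hat w]$. We solve successively the linear problems:
\[
\partial_tr+\Div(r\hat\vb)=0,\qquad
M\partial_tw-\nu\partial_z(A\partial_zw)=-\partial_zP+J+k\hat w-M\hat w\partial_z\hat w,
\]
with data $[r_0,w_0]$ and $w=0$ at the ends, where $M,P,J$ are computed from $r$. Under (S) we work with densities independent of $y$. This property is preserved, since then $\Div\hat\vb=\partial_z\hat w+a\hat w$.

Let $T$ be small in terms of $N$. By interpolation, $\|\hat w(t)-w_0\|_{W^{1,\infty}}\le C(N)T^{1/4}\le1$. Lemma \ref{Lsec} then gives:
\[
\|\hat\vb\|_{L^\infty(0,T;W^{1,\infty})}\le C_0,\qquad\|\nabla\Div\hat\vb\|_{L^1(0,T;L^\infty)}\le C_0(T+N\sqrt T).
\]
The field $\hat\vb$ is tangent to $\partial\Omega$. By the method of characteristics, $r$ obeys the bounds defining $\mathcal X$, and $|\partial_tr|\le C_0$. So $M,P,J$ have Lipschitz norms at most $C_0$. The time derivative of the right hand side of the equation for $w$ is bounded by $C_0(1+N\sqrt T)$ in $L^2(0,T;W^{-1,2})+L^1(0,T;L^2)$, and $\|\partial_tw(0)\|_{L^2}\le C_0$. The energy estimate for $\partial_tw$, followed by the equation itself for $\partial_z^2w$, bounds the norms of $w$ in \eqref{class} by $C_0(1+N\sqrt T)$. Choosing $N$ large and then $T$ small, we obtain a map of $\mathcal X$ into itself.

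The set $\mathcal X$ is complete for the norm $\|r\|_{L^\infty(0,T;L^2)}+\|w\|_{L^\infty(0,T;L^2)}+\|w\|_{L^2(0,T;W^{1,2})}$. The difference of two densities solves a continuity equation with the source $-\Div(r_2(\hat\vb_1-\hat\vb_2))$. By \eqref{KL} with $q=2$, its $L^2$ norm is at most $C(\|\hat r_1-\hat r_2\|_{L^2}+\|\hat w_1-\hat w_2\|_{W^{1,2}})$. In the equation for $w_1-w_2$, the differences of $M,P,J$ are bounded in $L^2$ by $C\|r_1-r_2\|_{L^2}$, and $\partial_tw_2$ is bounded in $L^2(0,T;L^\infty)$. The basic energy estimates therefore show that the map has Lipschitz constant $C(N)\sqrt T$.

This gives a solution in the class \eqref{class}, on an interval whose length depends only on $C_0$. The same difference estimate gives uniqueness.

\subsection{A priori bounds - the proof of Theorem \ref{Tglob}}

It suffices to bound the norms in \eqref{class} for a solution on $[0,T']$, $T'\le T$, in terms of $T$ and the data only.

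\smallskip

{\bf 1.} Multiplying \eqref{L3} by $w$ and using \eqref{L1} and \eqref{L2}, we find:
\[
\frac{\mathrm d}{\mathrm dt}\int_\Omega\Big(\frac12rw^2+H(r)\Big)+\int_\Omega\tn S(\nabla_0\vb):\nabla_0\vb=0 .
\]
In view of \eqref{diss} and \eqref{press}, this gives:
\begin{equation}\label{en}
\sup_t\int_0^1(M+Mw^2+P+|J|)\dd z+\int_0^{T'}\|w\|^2_{W^{1,2}}\dd t\le C .
\end{equation}

{\bf 2.} We next bound $M$. Put $\sigma=G/A$ and $j=Mw/A$. By \eqref{ax}:
\[
\partial_tj+\partial_z(jw-\sigma)=a\sigma+f/A-ajw .
\]
Let $\psi(t,z)=\int_0^1\int_{z'}^zj(t,s)\dd s\dd z'$. Integrating the last equation and using \eqref{en}, we obtain:
\[
|\psi|\le C,\qquad|\dot\psi-\sigma|\le C\int_0^1(|jw|+|\sigma|+|f|)\dd z\le C(1+\|w\|_{W^{1,2}}).
\]
Consequently, along every trajectory $z'(t)=w(t,z(t))$:
\begin{equation}\label{sig}
\Big|\int_{t_1}^{t_2}\sigma(t,z(t))\dd t\Big|\le C\qquad\forall\,t_1,t_2\in[0,T'].
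\end{equation}
Since $\nu(\log M)^{\textstyle\cdot}=-\nu\partial_zw=-\sigma-P/A\le-\sigma$, it follows that $M\le C$.

{\bf 3.} We pass from $M$ to $r$. By \eqref{L1}, \eqref{v} and \eqref{flux}:
\begin{equation}\label{logr}
\nu(\log r)^{\textstyle\cdot}=-\nu d=-p(r)-\cL p(r)-\sigma-\nu w\Div_y\vc W .
\end{equation}
By \eqref{sig} and \eqref{en}, the integral of the last two terms over any piece of a trajectory of $\vb$ is bounded. Let $r^*=1+\sup_{[0,T']\times\Omega}r$. The gain of integrability in \eqref{KL} and the bound on $M$ give:
\[
|\cL p(r)|\le C\Big(\int_{\omega(z)}(1+r^{4\gamma})\Big)^{1/4}\le C(r^*)^{\gamma-1/4}.
\]
Hence there is $\Lambda=C(r^*)^{1-1/(4\gamma)}\ge\sup r_0$ such that $p(r)+\cL p(r)\ge0$ wherever $r\ge\Lambda$. While a trajectory stays in $\{r\ge\Lambda\}$, $\log r$ grows along it by at most $C$. Thus $r^*\le1+C(r^*)^{1-1/(4\gamma)}$, and so $r^*\le C$. Now $p(r)+\cL p(r)$ is bounded, and \eqref{logr} also gives $r\ge c$.

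{\bf 4.} We turn to $w$; in this step all norms are taken over $(0,1)$. By Step 3 and Lemma \ref{Lsec}, $|\vv|+|\Div_y\vv|\le C(1+|w|)$. Formula \eqref{rey} gives $(\int_{\omega(z)}\varphi)^{\textstyle\cdot}=\int_{\omega(z)}(\dot\varphi+\varphi\Div_y\vv)$. Therefore $|\dot P|+|\dot J|\le C(1+|w|+|\partial_zw|)$, and:
\begin{equation}\label{Gdot}
\dot G=\nu A\,\partial_z\dot w+F_1,\qquad|F_1|\le C(1+w^2+|\partial_zw|^2).
\end{equation}
Let $Y=1+\int_0^1G^2/A$, which is comparable to $1+\|w\|^2_{W^{1,2}}$. By \eqref{ax}, $\|G\|_{L^\infty}\le C(Y^{1/2}+\|\dot w\|_{L^2})$. We multiply \eqref{ax} by $\dot w$, which vanishes at the ends, integrate by parts, and express $\partial_z\dot w$ from \eqref{Gdot}:
\[
\frac{Y'}{2\nu}+\int_0^1M\dot w^2\le C\|G\|_{L^\infty}Y+CY^{1/2}\|\dot w\|_{L^2}\le\frac12\int_0^1M\dot w^2+CY^2 .
\]
Since $\int Y\dd t\le C$ by \eqref{en}, Gronwall's lemma gives $Y\le C$. In particular, $\|\partial_zw\|_{L^\infty}\le C(1+\|\dot w\|_{L^2})$.

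Applying $\partial_t+\partial_z(w\,\cdot)$ to \eqref{ax}, we get in $L^2(0,T';W^{-1,2})$:
\[
\partial_t(M\dot w)+\partial_z(Mw\dot w)=\partial_z\dot G+\dot f+f\partial_zw .
\]
We test this with $\dot w$ and use \eqref{Gdot}:
\[
\frac{\mathrm d}{\mathrm dt}\int_0^1M\dot w^2+c\|\partial_z\dot w\|_{L^2}^2\le C\big(1+\|\partial_zw\|_{L^4}^4+\|\dot w\|_{L^2}^2\big)\le C\big(1+\|\dot w\|^2_{L^2}\big).
\]
Thus $\dot w$ is bounded in $L^\infty(0,T';L^2)\cap L^2(0,T';W^{1,2})$. It follows that $|\partial_zw|\le C$ and, by \eqref{ax}, that $\partial_z\sigma$ is bounded in $L^\infty(0,T';L^2)\cap L^2(0,T';L^\infty)$.

{\bf 5.} It remains to bound $\nabla r$. Because $\nabla_yw=0$, the horizontal derivatives of $\log r$ satisfy a closed system:
\begin{equation}\label{grad}
(\partial_{y_i}\log r)^{\textstyle\cdot}=-\partial_{y_i}\vv\cdot\nabla_y\log r-\partial_{y_i}d .
\end{equation}
Let $Z(t)=2+\|\nabla_y\log r\|_{L^\infty(\Omega)}$. By \eqref{logr}, \eqref{KL} and \eqref{log}, we have $|\nabla_yd|\le CZ$ and $|\nabla_y\vv|\le C\log Z$. Integration along trajectories gives $Z(t)\le C+C\int_0^tZ\log Z$, so that $Z\le C$. Next:
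\[
(\partial_z\log r)^{\textstyle\cdot}=-\partial_zw\,\partial_z\log r-\partial_z\vv\cdot\nabla_y\log r-\partial_zd .
\]
By the last assertion of Lemma \ref{Lsec}, the right hand side is bounded by $C(1+\|\partial_z\sigma\|_{L^\infty}+\|\partial_z\log r\|_{L^\infty})$. So $\partial_zr$ is bounded, and then so is $\partial_tr$. The remaining bounds in \eqref{class} follow from $\nu\partial_zw=\sigma+P/A$ and $\partial_tw=\dot w-w\partial_zw$. This proves Theorem \ref{Tglob}. \qed

\smallskip

Each end section is invariant under the flow, and $w=0$ on it. By \eqref{logr} and \eqref{KL}, we have $\|\nabla_yd\|_{L^\infty}\le C\|\nabla_y\log r\|_{L^\infty}$ on that section. Hence \eqref{grad} shows that $\nabla_yr$ vanishes there for all $t$ if it does so initially, as was used in Section \ref{c}.

\section{A conformal Korn inequality in thin channels}\label{K}

In this section the channel need not be regular. In the original variables, \eqref{CKP} below is the conformal Korn-Poincar\'e inequality left open in \cite{BFLN}.

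\begin{Theorem}\label{TK}
Inequalities \eqref{K1} and \eqref{K2} hold for all $\ep\in(0,1]$ and $\vx\in\mathcal A_\ep$. So does \eqref{K3}, if its left hand side is restricted to a compact interval of $z$ containing no circular section. If moreover $\vx=0$ for $z=0$, then:
\begin{equation}\label{CKP}
\|\vx\|\le C\|\tn D_\ep^0\vx\| .
\end{equation}
All constants are independent of $\ep$.
\end{Theorem}

We rely on the classical inequality \cite{Resh,Dain}. Let $\mathcal C\subset\R^3$ be a bounded Lipschitz domain, and let $\tn D^0=\tn D^0_1$. For every $\vz\in W^{1,2}(\mathcal C;\R^3)$ there is a conformal Killing field:
\begin{equation}\label{CK}
\vc K(x)=\vc c+\tn Ax+\alpha x+2(\vc k\cdot x)x-|x|^2\vc k,\qquad\tn A\in so(3),
\end{equation}
such that:
\begin{equation}\label{resh}
\|\vz-\vc K\|_{W^{1,2}(\mathcal C)}\le C\|\tn D^0\vz\|_{L^2(\mathcal C)} .
\end{equation}

\begin{proof}[Proof of Theorem \ref{TK}]
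{\bf 1.} For $0\le z_0\le1-\ep$, consider the cell:
\[
\mathcal C=\big\{x=(y,s)\ \big|\ s\in(0,1),\ y\in\omega(z_0+\ep s)\big\}.
\]
The constant in \eqref{resh} is uniform over these cells. Indeed, \eqref{resh} means that the operator sending $\vz$ to $\tn D^0\vz$ and to its ten moments against the fields \eqref{CK} is bounded below. Pulled back to $B_1\times(0,1)$, this operator depends continuously in norm on $(z_0,\ep)$, which ranges over a compact set once $\ep=0$ is included.

Put $\vz(y,s)=\vx(y,z_0+\ep s)$, so that $\nabla\vz=\ep\nabla_\ep\vx$. Let $\vc K$ be as in \eqref{resh}, and set:
\[
\vartheta=\|\tn D^0\vz\|_{L^2(\mathcal C)}+\ep\|\vz\|_{L^2(\mathcal C)} .
\]
The coefficients of $\vc K$, and the norm $\|\vz\|_{W^{1,2}(\mathcal C)}$, are at most $C\vartheta/\ep$. On the lateral boundary we have $\vz_h\cdot\nh=\ep g\zeta_3$. The points and normals of $\partial\omega(z_0+\ep s)$ lie within $C\ep$ of those of $\partial\omega(z_0)$. The trace theorem therefore gives:
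\[
\|\vc K_h\cdot\nh\|_{L^2(\partial\omega(z_0)\times(0,1))}\le C\vartheta .
\]
With $\vc q=(\tn A_{13},\tn A_{23})$, we have:
\[
\vc K_h(y,s)=\vc K_h(y,0)+s\,(\vc q+2k_3y)-s^2\vc k_h .
\]
So the normal component of each of these three coefficients is $O(\vartheta)$ in $L^2(\partial\omega(z_0))$. A constant vector is controlled by its normal component, whence $\vc k_h=O(\vartheta)$. The flux of the second coefficient is $4k_3A(z_0)$, whence $k_3=O(\vartheta)$ and then $\vc q=O(\vartheta)$. The flux of the first is $\int_{\omega(z_0)}(2\alpha+4\vc k_h\cdot y)$, whence $\alpha=O(\vartheta)$.

Since $\nabla K_3$ involves only $\vc q$, $\alpha$ and $\vc k$, we conclude that $\|\nabla\zeta_3\|_{L^2(\mathcal C)}\le C\vartheta$. Covering $(0,1)$ by intervals of length $\ep$ with overlap at most two, we get:
\[
\|\nabla_\ep\xi_3\|+\|\nabla_y\vx\|\le C\cN(\vx).
\]
This implies \eqref{K1}, because of the identities:
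\[
\Div_\ep\vx=3\partial_z\xi_3-3(\tn D_\ep^0\vx)_{33},\qquad
\partial_z\xi_i=2(\tn D^0_\ep\vx)_{i3}-\ep^{-1}\partial_{y_i}\xi_3,\quad i=1,2.
\]
Inequality \eqref{K3} follows from \eqref{K2d} and \eqref{K1}, as $|\tn D_y\vx_h|\le\ep|\sym\nabla_\ep\vx|$ and $\vx_h\cdot\nh=\ep g\xi_3$.

{\bf 2.} Suppose that \eqref{K2} or \eqref{CKP} fails. Then there are $\vx^n\in\mathcal A_{\ep_n}$ with $\|\vx^n\|=1$ and $\tn D^0_{\ep_n}\vx^n\to0$ in $L^2$. In the first case $\|\vx^n\|_{L^2(\mathcal G_n)}\to0$ with $|\mathcal G_n|\ge m_0$, and in the second $\vx^n=0$ for $z=0$. By \eqref{K1}, a subsequence converges weakly in $W^{1,2}(\Omega)$ to a field $\vx$ with $\|\vx\|=1$. This field vanishes on a set of measure at least $m_0$, or on the section $z=0$. We may assume that $\ep_n\to\ep_\infty$.

If $\ep_\infty>0$, then $\vx$ has the form \eqref{CK} in the original variables. Either vanishing property forces all its coefficients to be zero, a contradiction.

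If $\ep_\infty=0$, then \eqref{K1} and the boundary condition give $\xi_3=\xi_3(z)$, $\tn D_y\vx_h=0$ and $\vx_h\cdot\nh=0$. We pass to the limit in:
\[
3\int_{\omega(z)}(\tn D^0_{\ep_n}\vx^n)_{33}=2\int_{\omega(z)}\partial_z\xi_3^n-\int_{\partial\omega(z)}g\,\xi_3^n
\]
to find $2A\xi_3'=A'\xi_3$. As $\xi_3(0)=0$, it follows that $\xi_3=0$.

Next, $\vx_h=q(z)y^\perp+\vc c_h(z)$. Applying $\operatorname{curl}_y$ to $\partial_z\vx_h^n+\ep_n^{-1}\nabla_y\xi_3^n\to0$, we see that $q$ is constant. The vanishing property gives $q=0$, and then $\vc c_h\cdot\nh=0$ gives $\vc c_h=0$. So $\vx=0$, and this contradiction ends the proof.
\end{proof}

\end{document}
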